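\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Convex ancient curve shortening flows]{A short proof of the classification of convex ancient curve shortening flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that every convex ancient curve shortening flow is a stationary line, a shrinking circle, a Grim Reaper or an Angenent oval. It combines the differential Harnack inequality with three computations on a single time slice, and requires no description of the solution near either end of its time interval.
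\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $\Gamma$ be $S^1$ or $\R$, and let $\omega\le\infty$. An \emph{ancient solution} to curve shortening flow is a smooth family of immersions $\gamma:\Gamma\times(-\infty,\omega)\to\R^2$ satisfying
\[
\partial_t\gamma=\vec\kappa\,,
\]
where $\vec\kappa$ is the curvature vector of $\Gamma_t:=\gamma(\Gamma,t)$. It is \emph{compact} if $\Gamma=S^1$, and \emph{convex} if each $\gamma(\cdot,t)$ is a proper embedding onto the boundary of a convex domain. No bound on the curvature is assumed. There are four classical convex examples:
\begin{itemize}
\item[--] the \emph{stationary line} $y=0$;
\item[--] the \emph{shrinking circle} $x^2+y^2=-2t$, for $t<0$;
\item[--] the \emph{Grim Reaper} $y=t-\log\cos x$, $|x|<\frac\pi2$ \cite{Mullins};
\item[--] the \emph{Angenent oval} $\cos x=\e^t\cosh y$, $|x|<\frac\pi2$, for $t<0$ \cite{Angenent}.
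\end{itemize}
Our purpose is to give a short proof of the following theorem of Bourni, Langford and Tinaglia \cite{BLT}.

\begin{theorem}\label{thm:main}
After a rigid motion, a time translation and a parabolic rescaling, every convex ancient solution to curve shortening flow agrees, on its time interval, with one of these four examples.
\end{theorem}

The compact case is due to Daskalopoulos, Hamilton and \v Se\v sum \cite{DHS}. They showed that a certain monotone functional $Q$ tends to zero at both ends of time. As $t\to-\infty$ this takes a series of derivative estimates and a classification of the backward limits of the curvature. At the extinction time it takes the Gage--Hamilton theorem \cite{GH} and a spectral analysis of the rescaled flow. The proof of the full theorem in \cite{BLT} classifies blow-downs, uses X.-J.~Wang's dichotomy \cite{Wang} to confine the nontrivial solutions to a strip, and then applies area estimates and Alexandrov reflection. A shorter treatment of the noncompact case, by comparison of the asymptotic translators at $t=\pm\infty$, was given in \cite[Theorem 4.1]{BCNSWW}, following \cite{CCD}. The classification has recently been extended to embedded solutions of finite entropy \cite{CSSZ}.

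The proof below needs no limit flows and none of the results just mentioned. In Section \ref{sec:noncompact} we observe that, on a noncompact convex curve, the Harnack inequality $\kappa_{\theta\theta}+\kappa\ge0$ can only hold as an equality. This gives the Grim Reaper at once. In Section \ref{sec:compact} we keep the plan of \cite{DHS}, which is to show that $Q$ vanishes, but we replace the two asymptotic analyses by two inequalities at a fixed time. The first is $Q\ge0$, which holds on every closed curve bounding a convex domain with $\kappa>0$, and comes from Wirtinger's inequality. The second bounds $Q$ above by twice the time derivative of a nonnegative function. These three observations (Lemmas \ref{lem:equality}, \ref{lem:lower} and \ref{lem:upper}) are the contribution of this note.

Sections \ref{sec:noncompact} and \ref{sec:compact} take for granted the positivity of the curvature and Hamilton's Harnack inequality \cite{Hamilton}, as does \cite{BLT}. Section \ref{sec:completing} proves both, with no hypothesis at spatial infinity, from the maximum principle and the interior estimates for graphs.

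\section{The noncompact case}\label{sec:noncompact}

We begin with notation common to both cases. Let $s$ be arc length and $\theta$ the turning angle, so that the unit tangent and normal are $T=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. The curvature $\kappa=\theta_s$ evolves by $\kappa_t=\kappa_{ss}+\kappa^3$, and $\theta_t=\kappa_s$ \cite{GH}.

If $\kappa>0$, we may use $(\theta,t)$ as coordinates. In the compact case $\theta$ ranges over $\R/2\pi\Z$. In the noncompact case it ranges, at each time, over an open interval of length at most $\pi$, since an unbounded convex domain contains a ray. In these coordinates the position $X(\theta,t)$ and the curvature satisfy
\begin{equation}\label{eq:X}
X_\theta=\kappa^{-1}T\,,\qquad X_t=\kappa N-\kappa_\theta T
\end{equation}
and
\begin{equation}\label{eq:kappa}
\kappa_t=\kappa^2(\kappa_{\theta\theta}+\kappa)\,.
\end{equation}
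By \eqref{eq:X}, the function $\kappa(\theta,t)$ determines the solution up to a fixed translation. In this section and the next, time derivatives are taken at fixed $\theta$.

The following fact is standard when the curvature is bounded \cite{Hamilton}. It is proved in general in Section \ref{sec:completing}.

\begin{proposition}\label{prop:harnack}
A convex ancient solution other than a stationary line can be oriented so that, everywhere,
\[
\kappa>0\qquad\text{and}\qquad\kappa_{\theta\theta}+\kappa\ge0\,.
\]
\end{proposition}

On a noncompact curve the second inequality is rigid.

\begin{lemma}\label{lem:equality}
Let $\kappa$ be a smooth positive function on an interval $(a,b)$ of length at most $\pi$, with $\liminf\kappa=0$ at both ends. If $\kappa_{\theta\theta}+\kappa\ge0$, then $\kappa_{\theta\theta}+\kappa\equiv0$.
\end{lemma}

\begin{proof}
Choose $a_j\searrow a$ and $b_j\nearrow b$ along which $\kappa\to0$. Set $m_j:=\pi/(b_j-a_j)\ge1$ and $\varphi_j(\theta):=\sin(m_j(\theta-a_j))$. Integrating by parts twice,
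\[
\int_{a_j}^{b_j}(\kappa_{\theta\theta}+\kappa)\varphi_j\,d\theta
=m_j\big(\kappa(a_j)+\kappa(b_j)\big)-(m_j^2-1)\int_{a_j}^{b_j}\kappa\varphi_j\,d\theta\,.
\]
The first term on the right tends to zero and the second is nonpositive. The integrand on the left is nonnegative, and $\varphi_j$ converges to a positive function on $(a,b)$. The claim follows from Fatou's lemma.
\end{proof}

\begin{theorem}\label{thm:noncompact}
A noncompact convex ancient solution is a stationary line or a Grim Reaper.
\end{theorem}

\begin{proof}
Suppose that it is not a stationary line. Both ends of $\Gamma_t$ have infinite length and $ds=d\theta/\kappa$, so $\liminf\kappa=0$ at both ends of the bounded range of $\theta$. By Proposition \ref{prop:harnack} and Lemma \ref{lem:equality}, $\kappa_{\theta\theta}+\kappa\equiv0$, and then $\kappa_t\equiv0$ by \eqref{eq:kappa}.

As in the equality case of the Harnack inequality \cite{Hamilton}, consider the nonzero vector $V:=\kappa N-\kappa_\theta T$. It is constant, since
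\[
V_\theta=-(\kappa_{\theta\theta}+\kappa)T=0\qquad\text{and}\qquad V_t=\kappa_tN-\kappa_{t\theta}T=0\,.
\]
Rotate and rescale so that $V=(0,1)$. Then $\kappa=V\cdot N=\cos\theta$, and so the range of $\theta$ is $(-\frac\pi2,\frac\pi2)$ modulo $2\pi$. Integrating \eqref{eq:X} gives $X=(\theta,t-\log\cos\theta)$, up to a translation.
\end{proof}

\section{The compact case}\label{sec:compact}

In this section, integrals without limits are taken over $\R/2\pi\Z$ with respect to $d\theta$. Following \cite{DHS}, we set $p:=\kappa^2$ and study
\[
Q(p):=\int\big(p_{\theta\theta}^2-4p_\theta^2\big)\,.
\]
Only the first Fourier modes of $p$ contribute negatively to $Q$. We first show that, when the curve closes up, the other modes compensate for them. We use Wirtinger's inequality in the following form: if $\psi:\R\to\C$ is Lipschitz and $\pi$-periodic with mean zero, then
\begin{equation}\label{eq:wirtinger}
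\int_0^\pi|\psi_\theta|^2\,d\theta\ge4\int_0^\pi|\psi|^2\,d\theta\,.
\end{equation}

\begin{lemma}\label{lem:lower}
If $\kappa$ is a smooth positive function on $\R/2\pi\Z$ with $\int\kappa^{-1}T=0$, then $Q(\kappa^2)\ge0$.
\end{lemma}

\begin{proof}
Write $p=g+f$, where $g(\theta+\pi)=g(\theta)$ and $f(\theta+\pi)=-f(\theta)$. The cross terms integrate to zero, so $Q(p)=Q(g)+Q(f)$. Applying \eqref{eq:wirtinger} to $g_\theta$ gives $Q(g)\ge0$. It remains to prove that $Q(f)\ge0$, and we may assume that $f\not\equiv0$.

By hypothesis, for every $z$,
\[
\int_z^{z+\pi}\left(\frac1{\kappa(\theta+\pi)}-\frac1{\kappa(\theta)}\right)\sin(\theta-z)\,d\theta=0\,.
\]
The term in parentheses has the sign of $f(\theta)$, so $f$ takes both signs on $(z,z+\pi)$. Let $\theta_1$ be a maximum point of $f$, and let $z\in(\theta_1,\theta_1+\pi)$ be the first zero of $f$ after $\theta_1$. Since $f\le0$ on $[\theta_1+\pi,z+\pi]$, it is positive somewhere in $(z,\theta_1+\pi)$. Let $\theta_3$ maximize $f$ on $[z,\theta_1+\pi]$, and let $\theta_2$ minimize $f$ on $[\theta_1,\theta_3]$. Both extrema are interior. Thus
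\[
\theta_1<\theta_2<\theta_3<\theta_4:=\theta_1+\pi
\]
are critical points of $f$, and the numbers $A:=f(\theta_1)$, $B:=-f(\theta_2)$ and $C:=f(\theta_3)$ are nonnegative.

The increments $d_j:=f(\theta_{j+1})-f(\theta_j)$, $j=1,2,3$, have absolute values
\[
A+B\,,\qquad B+C\,,\qquad C+A\,.
\]
These are the side lengths of a (possibly degenerate) triangle. Hence there are unit complex numbers $\zeta_j$ with $\zeta_1d_1+\zeta_2d_2+\zeta_3d_3=0$. Define
\[
\psi:=\zeta_jf_\theta\quad\text{on }[\theta_j,\theta_{j+1}]\,,\qquad j=1,2,3\,.
\]
Since $f_\theta$ vanishes at each $\theta_j$, the function $\psi$ has a Lipschitz $\pi$-periodic extension, and its mean is zero by the choice of the $\zeta_j$. As $|\psi|=|f_\theta|$ and $|\psi_\theta|=|f_{\theta\theta}|$ almost everywhere, \eqref{eq:wirtinger} gives $Q(f)\ge0$.
\end{proof}

The sign-change argument above is the classical one behind the Blaschke--S\"uss theorem, which says that an oval has three pairs of antipodal points of equal curvature. A similar splitting into even and odd parts was used by Linde \cite{Linde} for a different eigenvalue problem. The inequality itself can also be deduced by flowing the curve to extinction and applying the analysis of \cite{DHS}.

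The upper bound for $Q$ comes from an identity for the Harnack quantity
\[
h:=\kappa(\kappa_{\theta\theta}+\kappa)\,.
\]

\begin{lemma}\label{lem:upper}
For every smooth function $\kappa$ on $\R/2\pi\Z$,
\[
Q(\kappa^2)=4\int h^2-4\int h\,(\kappa^2+\kappa_\theta^2)\,.
\]
\end{lemma}

\begin{proof}
Set $W:=\kappa^2+\kappa_\theta^2$. Then
\[
p_{\theta\theta}+4p=2(h+W)\,,\qquad p_\theta W_\theta=4\kappa_\theta^2h\,,\qquad p_{\theta\theta}-4\kappa_\theta^2=2(h-W)\,.
\]
Using these in turn, and integrating by parts,
\[
Q=\int p_{\theta\theta}(p_{\theta\theta}+4p)=2\int\big(p_{\theta\theta}h-p_\theta W_\theta\big)
=2\int h\,(p_{\theta\theta}-4\kappa_\theta^2)=4\int h\,(h-W)\,.\qedhere
\]
\end{proof}

We combine the two lemmas with two monotonicity formulae from \cite{DHS}. By \eqref{eq:kappa},
\begin{equation}\label{eq:p}
p_t=pp_{\theta\theta}-\tfrac12p_\theta^2+2p^2\,,\qquad\text{and hence}\qquad p_{\theta t}=p\,(p_{\theta\theta\theta}+4p_\theta)\,.
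\end{equation}
Writing $Q(t)$ for $Q(p(\cdot,t))$, we obtain
\begin{equation}\label{eq:Q}
Q'=-2\int(p_{\theta\theta\theta}+4p_\theta)\,p_{\theta t}=-2\int p\,(p_{\theta\theta\theta}+4p_\theta)^2\,.
\end{equation}
Similarly, the function $F:=\int h=\int(\kappa^2-\kappa_\theta^2)$ satisfies
\begin{equation}\label{eq:F}
F'=2\int(\kappa_{\theta\theta}+\kappa)\,\kappa_t=2\int h^2\,.
\end{equation}

\begin{theorem}\label{thm:compact}
A compact convex ancient solution is a shrinking circle or an Angenent oval.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:harnack}, $h\ge0$. So $F\ge0$ and, by Lemma \ref{lem:upper} and \eqref{eq:F},
\[
Q\le2F'\,.
\]
Suppose that $Q(t_0)>0$ for some $t_0$. Since $Q$ is nonincreasing, $2F'(t)\ge Q(t_0)$ for all $t\le t_0$. This makes $F$ negative at sufficiently early times, a contradiction. Thus $Q\le0$. On the other hand, $\int\kappa^{-1}T=\int X_\theta=0$, so $Q\ge0$ by Lemma \ref{lem:lower}. Therefore $Q\equiv0$.

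We conclude as in \cite{DHS}. By \eqref{eq:Q} and \eqref{eq:p}, $p_{\theta\theta\theta}+4p_\theta=0$ and $p_{\theta t}=0$. After a rotation, then,
\[
p=a(t)+b\cos2\theta
\]
for a constant $b\ge0$, and $a>b$ because $p>0$. The equation for $p$ reduces to $a'=2(a^2-b^2)$. If $b=0$, then $\kappa^2=-1/(2t)$ after a time translation, and the solution is the shrinking circle. If $b>0$, we rescale so that $b=\frac12$. After a time translation, $a=\frac12\coth(-t)$; that is,
\begin{equation}\label{eq:oval}
\kappa^2=\cos^2\theta+\frac{\e^{2t}}{1-\e^{2t}}\,.
\end{equation}
This is the curvature of the Angenent oval. Indeed, the oval is the level set $w=t$ of $w:=\log\cos x-\log\cosh y$ and moves with speed $\kappa$, so $N/\kappa=Dw=-(\tan x,\tanh y)$. Substituting this into its equation, written as $1-\tanh^2y=\e^{2t}(1+\tan^2x)$, gives \eqref{eq:oval}.
\end{proof}

\section{Completing the classification}\label{sec:completing}

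Theorems \ref{thm:noncompact} and \ref{thm:compact} together give Theorem \ref{thm:main}, so it remains only to prove Proposition \ref{prop:harnack}. The Harnack inequality is usually stated for solutions which are compact or have bounded curvature (see \cite{Hamilton} or \cite[Theorem 4.1]{Haslhofer}), and we first check that such a bound is automatic. We return to the original parametrization $\gamma(u,t)$, and take time derivatives at fixed $u\in\Gamma$ unless stated otherwise.

We use the standard interior estimate for graphs \cite[Section 3]{EH}: if a smooth function $f$ satisfies
\[
f_t=\frac{f_{yy}}{1+f_y^2}\quad\text{and}\quad|f_y|\le M\quad\text{on}\quad[y_0-r,y_0+r]\times[t_0-r^2,t_0]\,,
\]
then $|\partial_y^kf(y_0,t_0)|\le C(k,M,r)$ for each $k\ge2$.

\begin{lemma}\label{lem:bounded}
If a convex solution has $\kappa>0$ throughout an open time interval $J$, then $\kappa$ and $\kappa_{ss}$ are bounded on $\Gamma\times K$ for each compact $K\subset J$.
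\end{lemma}

\begin{proof}
We may assume that $\Gamma=\R$, and it suffices to find a bound for times near a given $\tau\in J$. Rotate so that $\theta(0,\tau)=0$. There are $\delta,r>0$ such that $\theta(-1,t)\le-\delta$ and $\theta(1,t)\ge\delta$ whenever $|t-\tau|\le2r^2$. Since $\theta$ is increasing in $u$ and varies by at most $\pi$, at these times
\[
\delta\le\pm\theta\le\pi-\delta\qquad\text{for }\pm u\ge1\,.
\]
Each of the two ends has infinite length. It is therefore a graph $x=f(y,t)$, with $|f_y|\le\cot\delta$, over a half-line containing $[Y,\infty)$, where $Y$ is independent of $t$. The interior estimate bounds $\kappa$ and $\kappa_{ss}$ on these graphs for $y\ge Y+r$ and $|t-\tau|\le r^2$. Choose $R\ge1$ with $y(\pm R,\tau)>Y+r$. For $t$ near $\tau$, the bound then applies to all $|u|\ge R$, and the remaining set $[-R,R]$ is compact.
\end{proof}

The next lemma is Hamilton's inequality \cite{Hamilton}; we include its short proof. Set
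\[
q:=\kappa^2(\kappa_{\theta\theta}+\kappa)=\kappa_{ss}+\kappa^3-\frac{\kappa_s^2}{\kappa}=\kappa_t-\frac{\kappa_s^2}{\kappa}\,.
\]

\begin{lemma}\label{lem:hamilton}
In the setting of Lemma \ref{lem:bounded}, $P:=\kappa+2(t-t_0)q$ is nonnegative for all $t_0<t$ in $J$.
\end{lemma}

\begin{proof}
Fix $[t_0,t_1]\subset J$. Since $\kappa$ is a positive function of $s\in\R$ (periodic in the compact case), Taylor's theorem gives $\kappa_s^2\le2\kappa\sup|\kappa_{ss}|$. So $P$ is bounded on $\Gamma\times[t_0,t_1]$ by Lemma \ref{lem:bounded}.

In the coordinates $(\theta,t)$, the operator $\mathcal L:=\partial_t-\partial_s^2-\kappa^2$ takes the form $\partial_t-\kappa^2(\partial_\theta^2+1)$. Equation \eqref{eq:kappa} and its time derivative say that $\mathcal L\kappa=0$ and $\mathcal Lq=2q^2/\kappa$. Hence
\[
\mathcal LP=\frac{2q}{\kappa}P\,,
\]
which is positive wherever $P<0$, since $q<0$ there.

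Let $\Phi:=\e^{\lambda t}(1+|\gamma|^2)$ with $\lambda:=3+\sup_{\Gamma\times[t_0,t_1]}\kappa^2$. Since $(\partial_t-\partial_s^2)|\gamma|^2=-2$, we have $\mathcal L\Phi>0$. Given $\varepsilon>0$, the function $P+\varepsilon\Phi$ is positive at time $t_0$. It is also positive outside a compact subset of $\Gamma\times[t_0,t_1]$, because $\gamma(\cdot,t_0)$ is proper and the speed is bounded. At a first zero we would have both $P<0$ and $\mathcal L(P+\varepsilon\Phi)\le0$, which is impossible. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:harnack}]
Orient $\Gamma$ so that the open set $J$ of times at which $\kappa$ is somewhere positive is nonempty. By convexity, $\kappa\ge0$ at all times in $J$. If $(t_1,t_2)\subset J$ and $t_2<\omega$, then the strong maximum principle for $\kappa_t=\kappa_{ss}+\kappa^3$ gives $\kappa(\cdot,t_2)>0$. It follows that $J=(t_*,\omega)$ for some $t_*\ge-\infty$, and that $\kappa>0$ on $\Gamma\times J$. If $t_*=-\infty$, then letting $t_0\to-\infty$ in Lemma \ref{lem:hamilton} gives $q\ge0$, as required.

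Suppose instead that $t_*$ is finite, so that $\Gamma_{t_*}$ is a line. Letting $t_0\searrow t_*$ in Lemma \ref{lem:hamilton}, and using $\kappa_t\ge q$, we find that $\sqrt{t-t_*}\,\kappa(u,t)$ is nondecreasing in $t$. Fix $t_1\in J$. By Lemma \ref{lem:bounded}, the speed is at most $C/\sqrt{t-t_*}$ on $\Gamma\times(t_*,t_1]$, so $\gamma(\cdot,t_1)-\gamma(\cdot,t_*)$ is bounded. The two ends of $\Gamma_{t_1}$ therefore go to infinity in opposite directions. By convexity, the region that it bounds is invariant under translation along these directions. This contradicts $\kappa(\cdot,t_1)>0$.
\end{proof}

\end{document}
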